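# Low energy effective Hamiltonian for the XXZ spin chain to all orders of the gradient expansion

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the effective Hamiltonian of the gapless XXZ chain from its three known couplings to all orders in derivatives. The Hamiltonian of each chirality, and the $T\bar T$-type and Umklapp vertices connecting the two, follow from one algebraic recursion whose constants are ratios of Gamma functions. The result is applied to the finite size spectrum, including excited states, and to the low temperature thermodynamics.

## 1. Introduction

At large distances a gapless spin chain is a conformal field theory perturbed by an infinite series of irrelevant operators. Symmetry tells which operators occur, but not their coefficients. For the XXZ chain, Lukyanov [1] found the three leading couplings exactly by comparing perturbation theory with the ground state energy in a weak magnetic field. They underlie much later work [2,3]. As far as we know, no further couplings have been obtained for general anisotropy. The comparison of [1] cannot simply be continued, since it misses every neutral operator that vanishes on a constant current, and the number of such operators grows quickly with the dimension.

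The closest result is due to Ashok, Primi and Tateo [4]. At the anisotropy and twist corresponding to the Lee–Yang model, they obtain the eigenvalues as series in the inverse length from a deformed cubic oscillator. In the study of modular transformations, chiral deformations generated by second order poles of operator products appear in [5,6]. Karimi [7] used them to construct commuting one-parameter deformations of the quantum KdV charges. We also draw on the boost deformations of [8], and on the idea of [9] that conservation of the energy current restricts irrelevant couplings.

In this work we find the local operators themselves, for every anisotropy in the gapless regime. The main point is that conservation of the energy current leaves exactly one free chiral coupling at each even order in the lattice spacing, and that the ground state energy fixes it. As in [1], the existence of a local low energy expansion is assumed, not proved. The precise assumptions are listed in Section 6.1, and all series are formal.

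Section 2 states the result. Sections 3 and 4 treat finite size and temperature corrections, and Section 5 compares them with exact results. The derivation is given in the Appendix.

## 2. Low energy effective Hamiltonian

We use the normalization of [1], in which the Fermi velocity equals one:

$$
{\bf H}_{XXZ}=-\frac{1-\beta^2}{2a\sin\pi\beta^2}\sum_{j=1}^N\Big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\cos(\pi\beta^2)\,(\sigma^z_j\sigma^z_{j+1}-1)\Big).\tag{2.1}
$$

Here $0<\beta^2<1$, $N$ is even, $L=Na$, and $\sigma_1^\pm=e^{\pm2\pi i\theta}\sigma^\pm_{N+1}$. Put

$$
\xi=\frac{\beta^2}{1-\beta^2},\qquad \nu=\frac2{\beta^2}-2,\qquad c=13-6\beta^2-\frac6{\beta^{2}} .
$$

The scaling limit is a free boson with chiral components $\phi,\bar\phi$. Let $J=\partial_x\phi/\sqrt2$, $w=-ix$ and $\partial=\partial_w$, so that $J(w)J(0)=w^{-2}+\dots$. Products of fields are normal ordered with respect to this singularity. A bare $\int$ means $\int dx/2\pi$, and a bar denotes the left moving counterpart. The fields $V_\pm=e^{\pm i\phi/\beta}$ have weight $\beta^{-2}$, and $V_\pm\bar V_\pm=e^{\pm i\tilde\varphi/\beta}$ has a unit normalized two-point function.

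The quantum KdV charges $I_{2n+1}=\int T_{2n+2}$ commute with each other and with $Q_\pm=\int V_\pm$ [10,11]. They are normalized by $T_{2n}=(J^2/2)^n+$ terms with derivatives. In particular,

$$
T_2=\frac{J^2}2,\qquad T_4=\frac{J^4}4+\frac{c+5}{12}J_x^2,\qquad
T_6=\frac{J^6}8+\frac{5(c+11)}{24}J^2J_x^2+\frac{c^2+14c+42}{144}J_{xx}^2 .\tag{2.2}
$$

The field $T_4$ is the one whose vacuum eigenvalue is used for ${\bf T}^2$ in [1].

If $f$ has weight $s+1$, we say that $F=\int f$ has spin $s$. Every such $F$ has a unique density that is quasiprimary with respect to $T_2$. Using these densities, define

$$
\langle F,G\rangle=\int\big(\text{coefficient of } w^{-2}\text{ in } f(w)g(0)\big).
$$

We now construct a chiral Hamiltonian $H=I_1+\sum_{n\ge1}a^{2n}H_n$. At the same time we dress each charge $X=I_{2l+1}$ or $Q_\pm$, of spin $s=2l+1$ or $\nu/2$, to $\hat X=\sum_{n\ge0}a^{2n}X^{(n)}$ with $X^{(0)}=X$. The recursion is

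$$
H_n=\sum_{l=1}^n2l\,t_l\,I_{2l+1}^{(n-l)},\qquad
X^{(n)}=-\sum_{l=1}^n\frac{s+2n-2l}{2n\,(s+2n+1)}\,\big\langle X^{(n-l)},H_l\big\rangle .\tag{2.3}
$$

Each step is a finite Wick contraction. The dressed charges commute with $H$. Hence the densities $q_n$ of $\hat I_{2n+1}$ and $v_\pm$ of $\hat Q_\pm$ have local currents, defined by $[H,q_n]=\partial j_n$ and $[H,v_\pm]=\partial u_\pm$.

Our result is that, up to a local unitary transformation,

$$
\begin{aligned}
{\bf H}_{XXZ}=E_\infty+H+\bar H&-\frac12\sum_{n\ge0}g_n\,a^{4n+2}\int\big(q_n\bar j_n+j_n\bar q_n\big)\\
&+\frac{\lambda}{4}\,a^{\nu}\sum_\pm\int\big(v_\pm\bar u_\pm+u_\pm\bar v_\pm\big)+\dots\ ,
\end{aligned}\tag{2.4}
$$

where $E_\infty$ is the bulk energy and

$$
\begin{aligned}
t_n&=\frac{(-1)^n}{(2n+1)\,(n+1)!}\Big(\frac{\beta^2}{4\pi}\Big)^n\,
\frac{\Gamma\big(\frac{2n+1}{2-2\beta^2}\big)}{\Gamma\big(\frac{(2n+1)\beta^2}{2-2\beta^2}\big)}
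\left[\frac{\Gamma\big(\frac{\beta^2}{2-2\beta^2}\big)}{\Gamma\big(\frac1{2-2\beta^2}\big)}\right]^{2n+1},\\
g_n&=\frac{2n+1}{2\pi}\;t_n^2\,\tan\frac{\pi(2n+1)}{2-2\beta^2}.
\end{aligned}\tag{2.5}
$$

The overall Umklapp amplitude is taken from [1]:

$$
\lambda=\frac{4\,\Gamma(\beta^{-2})}{\Gamma(1-\beta^{-2})}\left[\frac{\Gamma(1+\xi/2)}{2\sqrt\pi\;\Gamma\big((3+\xi)/2\big)}\right]^{\nu}.
$$

The dots in (2.4) are contact terms of second and higher order in $g_n$ and $\lambda$. They depend on how products of the left–right vertices are regularized, as for the $T\bar T$ flows of [12], and we do not compute them. The formulas for the spectrum given below do not depend on this choice.

The other two constants of [1] are the first members of (2.5), namely $\lambda_+=g_0$ and $\lambda_-=-2t_1$. The recursion begins with

$$
\begin{aligned}
H_1&=2t_1I_3,\qquad H_2=4t_2I_5-t_1^2\langle I_3,I_3\rangle,\\
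H_3&=6t_3I_7-\tfrac{13}4t_1t_2\langle I_3,I_5\rangle+\tfrac12t_1^3\big\langle I_3,\langle I_3,I_3\rangle\big\rangle .
\end{aligned}
$$

With the products computed in Section 6.6, the first new terms of (2.4) are

$$
\begin{aligned}
&a^4\int\Big\{\lambda_1(T_6+\bar T_6)+\lambda_2(K_6+\bar K_6)+\lambda_3(T_4\bar T_2+T_2\bar T_4)\Big\}\\
&\qquad+a^{\nu+2}\lambda_4\int(J^2+\bar J^2)\cos(\tilde\varphi/\beta),
\end{aligned}\tag{2.6}
$$

where $K_6=J^2J_x^2+\frac c{12}J_{xx}^2$ and

$$
\lambda_1=4t_2-2\lambda_-^2,\quad \lambda_2=-\frac{c+2}{12}\lambda_-^2,\quad \lambda_3=\lambda_+\lambda_-,\quad \lambda_4=\frac{(\nu+1)(6-\nu)}4\lambda\lambda_- .\tag{2.7}
$$

The operator $K=\int K_6$ is not a KdV charge, and its coupling vanishes only for free fermions. The chiral couplings have finite limits at the XXX point $\beta^2\to1$:

$$
t_n=\frac{(-1)^n(2n+1)^{n-1/2}}{(n+1)!\,(4\pi)^n},\qquad \lambda_1=\frac{5\sqrt5-9}{24\pi^2},\qquad\lambda_2=-\frac3{64\pi^2}.
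$$

## 3. Finite size corrections to the spectrum

On a circle of length $2\pi$ the zero modes of $J,\bar J$ are $\sqrt2p$, $\sqrt2\bar p$, with $p-\bar p=\beta S^z$ and $\beta(p+\bar p)-\theta\in\mathbb Z$. Label a low lying state by a joint eigenvector of the right and left KdV charges, assumed nondegenerate. For irrational $\beta^2$ write

$$
E=E_\infty+\frac{2\pi}L\big(\delta^{T}+\delta^{\cos}+O(\epsilon^{4\nu})\big),\qquad \epsilon=\frac{2\pi}N ,\tag{3.1}
$$

where $\delta^T$ collects the powers $\epsilon^{2n}$ and $\delta^{\cos}$ the powers $\epsilon^{2\nu+2n}$.

For $\tau=(\tau_0,\tau_1,\dots)$, run (2.3) with $a^{2l}t_l$ replaced by $\tau_l/\tau_0^{2l+1}$. Let ${\cal I}_s(\tau)$ be $\tau_0^{-s}$ times the eigenvalue of $\hat I_s$. These operators preserve each level of the Fock space, so ${\cal I}_s(\tau)$ is found by perturbation theory for finite matrices. To all orders,

$$
\begin{aligned}
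\delta^T&=\sum_{n\ge0}(2n+1)\,t_n\,\epsilon^{2n}\big({\cal I}_{2n+1}(\tau)+\bar{\cal I}_{2n+1}(\bar\tau)\big),\\
\tau_n&=t_n\epsilon^{2n}+\tfrac12g_n\epsilon^{4n+2}\,\bar{\cal I}_{2n+1}(\bar\tau),
\end{aligned}\tag{3.2}
$$

together with the equation for $\bar\tau$ obtained by exchanging the chiralities. Self-consistency equations of this form were found for the Lee–Yang case in [4]. Iterating (3.2) gives

$$
\begin{aligned}
\delta^T={}&I_1+\bar I_1-\epsilon^2\big\{\lambda_+I_1\bar I_1+\lambda_-(I_3+\bar I_3)\big\}
+\epsilon^4\big\{\lambda_1(I_5+\bar I_5)+\lambda_2(K+\bar K)\\
&+\lambda_3(I_3\bar I_1+I_1\bar I_3)+\tfrac12\lambda_+^2I_1\bar I_1(I_1+\bar I_1)\big\}+O(\epsilon^6),
\end{aligned}\tag{3.3}
$$

where each operator stands for its expectation value in the KdV eigenvector. This is the $N^{-5}$ correction for excited states as well as for vacua.

In a Fock vacuum, the self-contractions of $J$, $J_x$, $J_{xx}$ are $-\frac1{12}$, $\frac1{120}$, $-\frac1{252}$. With $y=I_1=p^2-\frac1{24}$ this gives

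$$
\begin{gathered}
I_3=y^2-\frac y6+\frac c{1440},\qquad K=\frac y{60}-\frac c{3024},\\
I_5=y^3-\frac{y^2}2+\frac{c+20}{288}\,y-\frac{c(c+14)}{36288}.
\end{gathered}\tag{3.4}
$$

For the vacua, the leading Umklapp term is [1]

$$
\delta_0=-\frac{\lambda^2\epsilon^{2\nu}}{8\pi}\sin\Big(\frac{2\pi}{\beta^2}\Big)\Gamma^2\Big(1-\frac2{\beta^2}\Big)\,m(p)\,m(-\bar p),\qquad
m(p)=\frac{\Gamma(\beta^{-2}+2p/\beta)}{\Gamma(1-\beta^{-2}+2p/\beta)} .
$$

Its first correction, derived in Section 6.7, is

$$
\frac{\delta^{\cos}}{\delta_0}=1+(\nu+1)\,\epsilon^2\Big\{\lambda_-\frac{\nu-3}{\nu+3}\Big(p^2+\bar p^2-\frac{2\nu+3}{12}\Big)-\frac{\lambda_+}2(I_1+\bar I_1)\Big\}+O(\epsilon^4).\tag{3.5}
$$

## 4. Temperature and magnetic field corrections

Let $f$ be the free energy per site of the infinite chain with statistical weight $\exp(-{\bf H}_{XXZ}/T+hS^z/2T)$. It is given by the same nonlinear integral equation as the vacuum energy at $L=1/T$, with the spinon energy and momentum exchanged and the rapidity shifted by $i\pi/2$ [13,14].

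In (3.2) this replaces the term $t_n\epsilon^{2n}$ of $\tau_n$ by $(-1)^n(2n+1)t_n\epsilon^{2n}$, and the weight $(2n+1)t_n$ in $\delta^T$ by $(-1)^nt_n$. The $g_n$ are unchanged, and

$$
\epsilon=2\pi aT,\qquad p=\bar p=\frac{ih}{8\pi\beta T}.
$$

At fixed $h/T$ we obtain

$$
\begin{aligned}
\frac{f-E_\infty/N}{2\pi aT^2}={}&2I_1-\epsilon^2\big(\lambda_+I_1^2+2\lambda_-I_3\big)\\
&+\epsilon^4\Big\{(12\lambda_-^2-8t_2)I_5+\frac{c+2}2\lambda_-^2K+6\lambda_+\lambda_-I_1I_3+\lambda_+^2I_1^3\Big\}\\
&+\delta_0\Big[1-(\nu+1)\,\epsilon^2\Big\{3\lambda_-\frac{\nu+1}{\nu+3}\Big(2p^2-\frac{2\nu+3}{12}\Big)+\lambda_+I_1\Big\}\Big]+\dots\ ,
\end{aligned}\tag{4.1}
$$

with the polynomials (3.4). The omitted terms are of order $\epsilon^6$, $\epsilon^{2\nu+4}$ and $\epsilon^{4\nu}$. The terms $T^6$ and $T^{4/\beta^2}$ of $f$ go beyond [1].

## 5. Comparison with exact results

**Free fermions.** At $\beta^2=\frac12$ the recursion closes on fermion bilinears, and $I_{2n+1}$ has the one-particle eigenvalue $(n+1)2^{-n}k^{2n+1}$. Equation (2.5) gives $(n+1)2^{-n}t_n=(-\frac14)^n/(2n+1)$. By (6.7) below, a fermion of momentum $k=\frac2a\arctan\frac{aY}2$ then has energy $Y\,dk/dY=a^{-1}\sin ka$. This is the exact dispersion to all orders.

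**The ferromagnetic limit.** For $\beta^2<\frac12$ the lightest bound state has the energy [15]

$$
\frac2a\sin\frac{ka}2\,\Big(1+\cot^2\frac{\pi\xi}2\,\sin^2\frac{ka}2\Big)^{1/2}.
$$

As $\beta\to0$ with $\ell=a/\pi\beta^2$ fixed, this becomes $k+\frac12\ell^2k^3-\frac18\ell^4k^5+\dots$. In the same limit $c\simeq-6/\beta^2$, $\lambda_-\simeq1/(2\pi^2\beta^2)$ and $\beta^4\lambda_1\to0$. The density of $H$ tends to $\frac12J^2+\frac14\ell^2J_x^2-\frac1{16}\ell^4J_{xx}^2+\dots$, which has this dispersion. The last term comes entirely from $K$.

**The point $\Delta=-\frac12$.** At $\beta^2=\frac23$, $S^z=0$, $\theta=\frac13$ one has $c=y=0$. Povolotsky [16] proved that global avalanches in the raise and peel model occur at the rate $3N/(4(N^2-1))$. Equivalently, $\partial E/\partial\theta$ at this point is its conformal value divided by $1-N^{-2}$. So the part of $L(E-E_\infty)/2\pi$ linear in $y$ must be

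$$
2y\,(1+N^{-2}+N^{-4}+\dots).\tag{5.1}
$$

Our formulas give

$$
\lambda_-\epsilon^2=\frac{35}{6N^2},\qquad\lambda_1\epsilon^4=\frac{553}{36N^4},\qquad\lambda_2\epsilon^4=-\frac{1225}{216N^4}.
$$

With (3.4) these yield the first two rows of Table 1.

The left–right terms have poles that cancel, so we take a limit. Put $\beta^{-2}=\frac32+\eta$ and $2p/\beta=\frac12+\zeta$. To leading order in $\eta$ and $\zeta$,

$$
\gamma\equiv\lambda_+\epsilon^2=\frac1{\eta N^2},\quad y=\frac{\zeta-\eta/6}6,\quad I_3=-\frac{\zeta-\eta/12}{36},\quad m_\pm\equiv\frac{m(\pm p)}6=\frac{\zeta\mp\eta}6 ,
$$

and $\delta_0=\gamma m_+m_-$. The third row is the part linear in $\zeta$, as $\eta\to0$, of

$$
-\gamma\,(y^2-m_+m_-)+\gamma\lambda_-\epsilon^2\big(2yI_3+\tfrac13m_+m_-\big).
$$

For the fourth row we use (6.13) with $\gamma_1=-\gamma_\nu=\gamma$. Since $\Omega_{ss'}$ is smooth and symmetric, $\Omega_{\nu\nu}=2\Omega_{1\nu}-\Omega_{11}+O(\eta^2)$. The result is

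$$
\tfrac12\gamma^2\big[y(d_+^2+d_-^2)+2d_+d_-(m_++m_-)\big],
$$

where $d_\pm=m_\pm-y$, that is, $d_+=-5\eta/36$ and $d_-=7\eta/36$. The term $s=2\nu$ of (6.9) vanishes at $\nu=1$.

| Contribution | $N^{-2}$ | $N^{-4}$ |
|---|---|---|
| $I_3$ and $I_5$ | $35/36$ | $2765/2592$ |
| $K$ | $0$ | $-245/2592$ |
| left–right, first order | $1/36$ | $35/864$ |
| left–right, second order | $0$ | $-11/864$ |
| sum | $1$ | $1$ |

*Table 1. Coefficients of $2y$ at $\beta^2=\frac23$. Both sums agree with (5.1).*

## 6. Appendix

### 6.1. Bethe ansatz data and assumptions

A spinon of rapidity $\alpha$ has energy $k'(\alpha)$ and momentum

$$
k(\alpha)=\frac2a\arctan z=\sum_{s\ {\rm odd}}k_sz^s,\qquad z=e^\alpha .
$$

Right movers have $z\ll1$ and left movers have $\bar z=e^{-\alpha}\ll1$. In terms of the counting function ${\cal Z}$ and the hole density $\varrho={\cal Z}'/2\pi-\sum_j\delta(\alpha-\alpha_j)$, the Bethe equations read [17]

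$$
{\cal Z}'=Lk'-2\pi\,\Phi*\varrho,\qquad E-E_\infty=\int d\alpha\,k'\varrho ,\tag{6.1}
$$

where the Fourier transform of the kernel is given by

$$
1+\tilde\Phi(\omega)=\frac{\sinh\frac{\pi(1+\xi)\omega}2}{2\sinh\frac{\pi\xi\omega}2\cosh\frac{\pi\omega}2}.\tag{6.2}
$$

Integrals with $\varrho$ are understood as contour integrals [14]. For low lying states they split into right and left parts, with moments $M_s=\int_Rd\alpha\,z^s\varrho$ and $\bar M_s=\int_Ld\alpha\,\bar z^s\varrho$.

We use two further facts.

First, let $h_j$ be the terms of (2.1). The boost $B=-ia\sum_jj\,h_j$ shifts all rapidities [18]. Therefore the operators ${\rm ad}_B^{\,r}\,{\bf H}_{XXZ}$ are conserved, and right movers contribute $\sum_ss^{r+1}k_sM_s$ to them. The case $r=1$ is the energy current.

Second, spinons scatter with the sine-Gordon S-matrix [19]. Between a right and a left mover, its spin exchange amplitude begins with $(z\bar z)^{\nu/2}$. To first order in this amplitude, the many-particle S-matrix is bilinear in the right and left quantum group charges [20]. These charges preserve the rapidities and have boost weight $\nu/2$.

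Besides the standard asymptotic treatment of (6.1), we assume locality in the following form.

(i) On right moving states, ${\bf H}_{XXZ}-E_\infty$ and $B$ act as $\int\mathsf h$ and $\int w\,\mathsf h$. Here $\mathsf h=T_2+\dots$ is a series in $a$ of local fields built from $J$, with coefficients continuous in $\beta$. The same densities describe the right movers on a circle.

(ii) The quantum group charges are integrals of descendants of $V_\pm$. The left–right interaction is local and is fixed by matching scattering amplitudes.

Sections 6.2 and 6.3 are purely algebraic.

### 6.2. Consistency of the recursion

Write $P=I_1$ and $t_0=1$, and let $B$ be the first moment of the density of $H$. We show that, *for arbitrary $t_1,t_2,\dots$, the operators $\hat I_s$ commute with each other and with $\hat Q_\pm$, and*

$$
[B,\hat X]=s\hat X,\qquad P=\sum_{n\ge0}t_na^{2n}\hat I_{2n+1},\qquad H=\sum_{n\ge0}(2n+1)t_na^{2n}\hat I_{2n+1}.\tag{6.3}
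$$

For a single deformation parameter, commuting deformations of the $I_s$ were constructed by another argument in [7].

We work with the operators $\int w^rf$, dropping total derivatives. Let $f_{(r)}g$ be the coefficient of $w^{-r-1}$ in $f(w)g(0)$, so that $[\int f,g]=f_{(0)}g$. Commutation with $B_0=\int wT_2$ measures the spin. An operator commutes with $P$ exactly when it can be written without explicit $w$.

Take any $B=B_0+\sum a^{2n}B_n$ with $B_n$ of spin $2n$. For $X$ of spin $s$, the equation $[B,\hat X]=s\hat X$ has a unique solution with $X^{(0)}=X$ and $X^{(n)}$ of spin $s+2n$, namely

$$
2n\,X^{(n)}=-\sum_{l=1}^n[B_l,X^{(n-l)}].\tag{6.4}
$$

By this uniqueness, $[\hat X,\hat Y]$ is the dressing of $[X,Y]$. So commuting charges remain commuting.

Put $\hat P=\sum t_la^{2l}\hat I_{2l+1}$, and suppose that $B_1,\dots,B_{n-1}$ have been chosen so that $\hat P=P+O(a^{2n})$. Every dressed charge commutes with $\hat P$, so its coefficients $X^{(l)}$ with $l<n$ commute with $P$. The first formula of (2.3) therefore defines a translation invariant $H_n=\int\mathsf h_n$. Set $B_n=\int w\,\mathsf h_n$, so that $[B_n,P]=H_n$.

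Now write $\hat P=P+a^{2n}R+\dots$. The order $a^{2n}$ of the identity

$$
[B,\hat P]-\hat P=\sum_{l\geq1}2l\,t_l\,a^{2l}\hat I_{2l+1}
$$

reads $H_n+2nR=H_n$. Hence $R=0$. This completes the induction and proves (6.3).

It remains to evaluate (6.4). For quasiprimary $f,g$ whose integrals have spins $s_f,s_g$, decompose $f_{(0)}g=\psi+\partial j$ with $\psi$ quasiprimary. Applying the Virasoro generator $L_1$ gives $2s_f\,f_{(1)}g=2(s_f+s_g)j+\partial L_1j$. Thus

$$
\Big[\int wg,\int f\Big]=-\int w\,\psi+\int j,\qquad \int j=\frac{s_f}{s_f+s_g}\langle F,G\rangle .\tag{6.5}
$$

The terms $\int w\psi$ cancel in (6.4), because $X^{(n)}$ commutes with $P$. What is left is the second formula of (2.3).

### 6.3. Uniqueness

Let $\beta^2$ be transcendental. We first show that *a neutral local integral of positive spin commuting with $I_3$ is proportional to the KdV charge of that spin, and vanishes if the spin is even.*

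Rescale $J=\sqrt\kappa\,u$, where $\kappa=-(c+5)/12$. Each contraction costs a factor $\kappa^{-1}$. At fixed spin, $\kappa^{-1}[I_3,\cdot\,]$ is thus a matrix polynomial in $\kappa^{-1}$ with rational coefficients. Its kernel for transcendental $\kappa$ is no larger than at $\kappa^{-1}=0$, where it generates the classical modified KdV flow.

For that flow the statement is classical [21]. The part of lowest degree $d$ in $u$ of a conserved functional is conserved by $u_t\propto u_{xxx}$. In Fourier space it is a polynomial on the hyperplane $k_1+\dots+k_d=0$ whose product with $k_1^3+\dots+k_d^3$ vanishes. This excludes $d\ge3$, while $d=1$ gives only total derivatives. A conserved functional is therefore determined by its quadratic part. There is one quadratic functional for each odd spin and none for even spin, which proves the claim.

Next we show the following. *Let $H=\int\mathsf h=P+2t_1a^2I_3+O(a^3)$ with $t_1\ne0$, and let $B=\int w\,\mathsf h$. If $[H,[B,H]]=0$, then the pair $(H,B)$ is conjugate, by a local transformation, to the pair of Section 6.2 for some $t_2,t_3,\dots$.*

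Both $H$ and $[B,H]$ commute with $P$, so the condition can be written as

$$
\big[H-P,\ [B,H]-P\big]=0.\tag{6.6}
$$

The two entries begin with $2t_1a^2I_3$ and $8t_1a^2I_3$. Suppose that two solutions first differ at order $a^r$, $r\ge3$, by $\delta H$ and $\delta B$. At this order $[B,H]$ differs by

$$
[B_0,\delta H]+[\delta B,P]=(r+2)\,\delta H .
$$

The order $a^{r+2}$ of (6.6) then gives $(r-2)\,t_1[I_3,\delta H]=0$. So $\delta H=0$ for odd $r$. For $r=2n$ we have $\delta H\propto I_{2n+1}$, which is absorbed into $t_n$.

Once $\delta H=0$, the operator $\delta B$ is a translation invariant local integral of spin $r$. Since $[B_0,\delta B]=r\,\delta B$, it is removed by conjugation with $\exp(a^r\delta B/r)$. The same conjugation handles $r=2$. Induction on $r$ finishes the proof. For Hermitian $\mathsf h$ the transformation is unitary.

The XXZ chain satisfies the hypothesis. The only possible term of order $a$, $\int J^3$, is odd under spin reversal. The term of order $a^2$ commutes with $Q_\pm$, and so is a multiple of $I_3$ by Section 6.6. Its coefficient is nonzero by the next calculation. Other values of $\beta$ follow by continuity.

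### 6.4. The constants $t_n$

Let $e(\mu)$ and $i_s(\mu)$ be the densities of $H$ and $\hat I_s$ evaluated on the constant field $J=\mu$. The first equation of (6.3) says that $[\hat I_s,\mathsf h]=\partial j$ with $\int j=s\hat I_s$.

In this commutator, $r$ contractions add $2r-1$ derivatives. The terms with one derivative thus come from a single contraction of the terms without derivatives, and they give $i_s''e'=s\,i_s'$. Define $Y=\mu+\dots$ by $d\log Y=d\mu/e'(\mu)$. Then $i'_{2n+1}=(n+1)2^{-n}Y^{2n+1}$, and (6.3) becomes

$$
\mu=\sum_{n\geq0}(n+1)2^{-n}t_na^{2n}Y^{2n+1},\qquad e'(\mu)=Y\frac{d\mu}{dY}.\tag{6.7}
$$

On the lattice this is the state in which right moving holes fill the region $z<Z$. We solve (6.1) for it by the Wiener–Hopf method, as in [1,22]. Factorize $1+\tilde\Phi(\omega)=1/\big(G(i\omega)G(-i\omega)\big)$, with

$$
G(s)=\frac{\sqrt{2\pi}}\beta\,\frac{\Gamma\big((1+\xi)s/2\big)}{\Gamma(\xi s/2)\,\Gamma\big((1+s)/2\big)}\,e^{-\chi s}
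$$

and $\chi$ chosen so that $G\to1$ as $s\to+\infty$.

Let $\rho+\Phi*\rho=e^{r\alpha}$ on $\alpha<0$, and let $\tilde\rho(s)=\int_{-\infty}^0d\alpha\,e^{s\alpha}\rho$. Then $\tilde\rho(s)/\big(G(s)G(-s)\big)-1/(s+r)$ is analytic for ${\rm Re}\,s<0$. Consequently $\tilde\rho(s)/G(s)-G(r)/(s+r)$ is entire and decays, so it vanishes. Summing over the terms of $k'$ gives

$$
\frac{2\pi M_s}L=G(s)\sum_{r\ {\rm odd}}\frac{r\,k_rG(r)}{r+s}\,Z^{r+s}.
$$

The momentum $\sum k_sM_s$ equals $L\mu^2/4\pi$ and the energy $\sum sk_sM_s$ equals $Le/2\pi$. Hence

$$
\mu=\sum_rk_rG(r)Z^r,\qquad Z\frac{de}{dZ}=\Big(Z\frac{d\mu}{dZ}\Big)^2 .
$$

This has the form (6.7) with $Y=k_1G(1)Z$. Therefore

$$
(n+1)2^{-n}t_na^{2n}=\frac{k_{2n+1}G(2n+1)}{\big(k_1G(1)\big)^{2n+1}},
$$

which is the first line of (2.5).

### 6.5. The left–right interaction

By (6.3), ${\rm ad}_B^{\,r}H=\sum(2n+1)^{r+1}t_na^{2n}\hat I_{2n+1}$. Comparison with $\sum s^{r+1}k_sM_s$ for all $r$, order by order in $a$, gives

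$$
M_s=\tfrac12(-1)^n\,s\,t_n\,a^s\,\hat I_s,\qquad s=2n+1.\tag{6.8}
$$

The two chiralities are coupled by the tail of $\Phi$. From the poles of (6.2), as $\alpha\to+\infty$,

$$
\Phi(\alpha)\simeq\frac1\pi\sum_{s\ {\rm odd}}\cot\frac{\pi\xi s}2\;e^{-s\alpha}-\frac1{\pi\xi}\sum_{s=\nu,2\nu,\dots}\tan\frac{\pi s}2\;e^{-s\alpha}.\tag{6.9}
$$

The second sum is of second and higher order in the spin exchange amplitude. The first sum changes the right moving equation (6.1) by

$$
Lk_s\ \to\ Lk_s-\frac2s\cot\frac{\pi\xi s}2\;\bar M_s .\tag{6.10}
$$

By (6.8), this corresponds to the total scattering phase $\pi\sum g_na^{4n+2}\hat I_{2n+1}\hat{\bar I}_{2n+1}$, with $g_n$ as in (2.5).

For conserved currents, the continuity equations give

$$
\int dx\,(q\bar j+j\bar q)=\frac d{dt}\iint_{x>x'}dx\,dx'\,q(x)\,\bar q(x').
$$

The double integral vanishes before the collision and equals $(2\pi)^2\hat I\hat{\bar I}$ after it. The $g_n$-terms of (2.4) therefore reproduce the phase in the Born approximation.

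The same identity converts the spin exchange term into the last term of (2.4). Indeed, by (ii) the right quantum group charges are local solutions of $[B,Q]=\frac\nu2Q$. By (6.4) they are multiples of $\hat Q_\pm$. The one remaining constant is fixed at leading order, where it is $\lambda$.

To obtain (3.2) we also need $M_s$ for the shifted driving term (6.10). Consider chains with $r$ periodically repeated rapidity shifts $\alpha_i$, for which $k(\alpha)$ is replaced by $r^{-1}\sum_ik(\alpha-\alpha_i)$. Grouping $r$ sites gives a nearest neighbour chain with a regular R-matrix of difference form, and hence with a boost. Under the same assumptions, the preceding argument gives (6.8) with ${\cal I}_s(\tau)$ in place of $\hat I_s$, where $\tau_n$ is proportional to $k_{2n+1}$.

The coefficients $k_1,\dots,k_{2r-1}$ of these chains fill an open set. Each order of perturbation theory is polynomial in the ratios $k_s/k_1^s$, so the relation holds for any driving term. Then (6.10) at $L=2\pi$, $a=\epsilon$ is (3.2).

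### 6.6. Operator products

Write $T_4=\frac14J^4+\kappa(\partial J)^2$. It differs from the quasiprimary density by a second derivative, which drops out of $\langle\,,\rangle$. Wick's theorem gives

$$
\langle I_3,I_3\rangle=\int\Big\{J^6+(24\kappa-9)J^2(\partial J)^2+\big(12\kappa^2+\tfrac14\big)(\partial^2J)^2\Big\}=8I_5+\frac{c+2}3K .
$$

This yields $\lambda_1$ and $\lambda_2$. From (2.3) and (6.5), modulo derivatives and higher orders, $q_0=T_2-t_1a^2T_4$ and $j_0=T_2+5t_1a^2T_4$. This yields $\lambda_3$.

Let $V=V_\pm$, with $\partial V=bJV$ and $b^2=\nu+2$. For arbitrary $\kappa$,

$$
V(w)\,T_4(0)=\ :\!V(w)\Big\{\tfrac14\big(J(0)-b/w\big)^4+\kappa\big(\partial J(0)-b/w^2\big)^2\Big\}\!:\ .
$$

Modulo derivatives, $\partial J\,V\equiv-bJ^2V$ and $J\partial J\,V\equiv-\frac b2J^3V$. The first order pole is then a total derivative precisely when $\kappa=b^2/4-3/2+1/b^2=-(c+5)/12$. The second order pole gives $\langle Q_\pm,I_3\rangle=-\frac12(\nu+1)(\nu+6)\int J^2V_\pm$. Up to $\partial^2V$ and higher orders,

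$$
v=V+\tfrac12t_1a^2\nu(\nu+1)J^2V,\qquad u=v-6t_1a^2(\nu+1)J^2V ,\tag{6.11}
$$

which yields $\lambda_4$.

### 6.7. Second order perturbation theory

We first derive the $\lambda_-$-term of (3.5). If an intermediate right moving state differs from the vacuum by energy $\omega$ and momentum $k$, its matrix element of $u$ is $\omega/k$ times that of $v$. The energy denominator thus cancels against one vertex:

$$
\delta^{\cos}=-\frac{\lambda^2\epsilon^{2\nu}}{16}\sum_\pm\sum_k\frac{C_\pm(k)\bar A_\pm(k)+A_\pm(k)\bar C_\pm(k)}k .\tag{6.12}
$$

Here $A_\pm$ and $C_\pm$ are the Fourier coefficients of the vacuum correlators of $v_\mp v_\pm$ and $v_\mp u_\pm$.

At leading order both correlators equal $W=e^{b\mu w}(2\sinh\frac w2)^{-b^2}$, with $\mu^2=2p^2$. An insertion of $J^2$ multiplies $W$ by $F^2-\frac1{12}$, where $F=W'/bW$. Direct differentiation shows that

$$
(b^2+1)F^2W=W''+\frac{2\mu}bW'+\Big(\frac{b^2}4-\mu^2\Big)W .
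$$

In (6.12), the terms with $W'$ and $W''$ combine into equal time commutators of $\int e^{-i\tilde\varphi/\beta}$ with $\int e^{i\tilde\varphi/\beta}$ and with its time derivative. These vanish in the analytic regularization that defines $\delta_0$. So in (6.11) we may substitute

$$
J^2\ \to\ {\cal J}=-\frac{2p^2-(2\nu+3)/12}{\nu+3},
$$

and (6.12) becomes $\delta_0\big[1+t_1\epsilon^2(\nu+1)(\nu-3)({\cal J}+\bar{\cal J})\big]$, as stated.

In the thermal problem, $t_1$ in $v$ is replaced by $-3t_1$, while $H_1$, and hence $u-v$, is unchanged. This replaces $\nu-3$ by $-3(\nu+1)$.

Finally, consider the second order in the tail (6.9), dropping the chiral couplings. Rescale $z$ so that the energy is $M_1+\bar M_1$. The driving term then has the coefficients $\mathsf T_s=\delta_{s1}+\frac12\gamma_s\bar M_s$, with $\gamma_1=\lambda_+\epsilon^2$ and $-\gamma_\nu M_\nu\bar M_\nu=\delta_0$ at leading order.

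Linearization of the Bethe equations gives $\partial M_s/\partial\mathsf T_{s'}=-s\,\Omega_{ss'}$, where $\Omega$ is symmetric because $\Phi$ is even. Invariance under shifts of $\alpha$ gives $\sum_ss\,\mathsf T_s\Omega_{ss'}=M_{s'}$. It follows that $\Omega_{1s}=M_s$ in the conformal limit, and that $\sum\mathsf T_sM_s$ does not depend on $\mathsf T$. The energy is therefore $I_1+\bar I_1-\sum\gamma_sM_s\bar M_s$, and its second order term is

$$
\frac12\sum_{s,s'}s\,\gamma_s\gamma_{s'}\big(\bar M_s\bar M_{s'}\Omega_{ss'}+M_sM_{s'}\bar\Omega_{ss'}\big).\tag{6.13}
$$

The terms with $\{s,s'\}=\{1,\nu\}$ give the $\lambda_+$-corrections to $\delta_0$ in (3.5) and (4.1).
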